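\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\col}{\mathop{\rm col}\nolimits}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{On generalized Laplace invariants and the orders of integrals of hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the conjecture of Demskoi and Lee that the ranks of the Laplace invariants of a hyperbolic system count its integrals of each order. The number of integrals of an arbitrary system is expressed through ranks of blocks of one matrix, formed by the coefficients of the inverse of the linearization operator. It follows that the conjectured count is correct exactly as long as the chain of invariants is unique. For Lagrangian systems it is correct as long as both chains exist, and without this proviso it fails. We also show that a Lagrangian system with a complete set of integrals along one characteristic has a complete set along the other. The two lists of orders have equal sums and obey no other restriction. A closed formula is given for the Laplace invariants of Abelian and non-Abelian Toda systems.
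\end{abstract}

\section*{I. Introduction}
A scalar hyperbolic equation is known to have integrals along both characteristics if and only if both chains of Laplace invariants of its linearization terminate \cite{sokzhib,andkam,jurand}. For systems
\begin{equation}
u_{tx}=F(x,t,u,u_x,u_t),\qquad u=(u^1,\dots,u^n),
\label{sys}
\end{equation}
the link between integrals and invariants is much less understood. The invariants $H_0,H_1,\dots$ are now matrices. An integral of order $k$ forces one of the first $k$ of them to be degenerate \cite{stdeg}, and past a degenerate invariant the chain may be non-unique or may not exist. Zhiber and Sokolov \cite{zhibsok} proposed to work with the products $X_k=H_k\cdots H_0$. They call a system of the Liouville type if both chains of such products are well defined and end with zero.

Many examples come from chiral-type Lagrangians ${\cal L}=g_{ij}(u)u^i_xu^j_t+f(u)$. Demskoi and Lee \cite{demlee} studied limiting cases of two models of the form
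\begin{equation}
{\cal L}=u_xu_t+\eta\, v_xw_t+f,
\label{three}
\end{equation}
one of which is the non-Abelian Toda $A_2^{(1)}$ model. They found the complete sets of integrals by direct calculation, guided by the following rule, which they conjectured for all coupled systems (\ref{sys}).

\st{Conjecture \cite{demlee}} {\it Let $\rho_k$ be the rank of the $k$-th Laplace invariant and $\rho_{-1}=n$. Then the system has $\rho_{k-1}-\rho_k$ new integrals of order $k+1$.}
\medskip

We take $\rho_k=\rank X_k$. This equals $\rank H_k$ up to and including the first degenerate invariant. After that $H_k$ is ambiguous, and the product is what is used in the examples of \cite{demlee}.

The closest earlier results are these. For linear systems, Zhiber and Startsev \cite{zhibst} related the existence of the Laplace chain to integrals and to the adjoint system, and showed that integrals do not guarantee that the chain exists. Linear systems with vanishing $X_k$ were integrated in \cite{stcasc,zhibmikh}. Linearized (formal) integrals of nonlinear systems were studied in \cite{stformal}. The invariants of the open Toda chains were found by Guryeva and Zhiber type by type \cite{gz1,gz2}, with computer algebra for $F_4$ and $E_6$--$E_8$. Characteristic Lie algebras \cite{lss} give a test for integrals which does not involve the Laplace invariants. To our knowledge, for nonlinear systems with $n>1$ the conjecture has only been checked on examples.

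Our objective is to find the exact range of validity of the conjecture and a formula that replaces it outside this range. Both come from the formal inverse of the linearization operator. Its coefficients form an infinite block matrix $G$. The ranks of horizontal strips of $G$ count the integrals, while the Laplace invariants are its Schur complements. The matrix $G$ plays the part of the Hankel matrix in the theory of linear control systems \cite{silver}. Schur complements are also familiar from the quasideterminant solutions of the non-Abelian Toda chain \cite{egr}.

The plan of the article is the following. In Section II we count the integrals of an arbitrary system (\ref{sys}). Section III contains the criterion for the conjecture to hold, and two counterexamples. Lagrangian systems are treated in Section IV. In Section V we compute the invariants of Toda systems. In the last section we construct Lagrangian systems whose integrals have prescribed orders.

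\section*{II. Integrals and the inverse of the linearization operator}
All functions are analytic and all statements are local, near a generic point. Let $K$ be the field of meromorphic functions of finitely many of the variables $x,t,u,u_x,u_{xx},\dots,u_t,u_{tt},\dots$. Ranks and dimensions are taken over $K$, and they do not change when the domain is shrunk. The total derivatives by virtue of (\ref{sys}) are $D_x$ and $D_t$, and $u_{(k)}$ is the $k$-th derivative of $u$ with respect to $t$. A bar marks the object obtained by interchanging $x$ and $t$.

An $x$-integral is a function $\omega$ with $D_x\omega=0$. It has the form $\omega(x,t,u,\dots,u_{(k)})$, and the least possible $k$ is its order. Explicit dependence on $x,t$ has to be allowed, as the equation $u_{tx}=u_t$ with the integral $e^{-x}u_t$ shows. Let $e_k$ be the dimension of the span of the rows $\p\omega/\p u_{(k)}$ over all $x$-integrals of order at most $k$. Since $D_t\omega$ is an integral with the same leading row as $\omega$, we have $0=e_0\le e_1\le\dots\le n$, and $e_k-e_{k-1}$ is the number of new integrals of order $k$. The conjecture thus reads
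\begin{equation}
e_{k+1}=n-\rho_k .
\label{conj}
\end{equation}
The set of $x$-integrals is complete if $e_k=n$ for some $k$. Its orders $m_1,\dots,m_n$ are then defined by $e_k=\#\{i: m_i\le k\}$. A system is Darboux integrable if the sets of $x$- and $t$-integrals are both complete.

The linearization operator of (\ref{sys}) is
$$
L=D_xD_t+AD_x+BD_t+C,\qquad A=-F_{u_x},\quad B=-F_{u_t},\quad C=-F_u .
$$
Consider the ring of formal series $\sum a_{ij}D_t^iD_x^j$ with $i,j$ bounded above, multiplied by the Leibniz rule. In $D_t^{-1}D_x^{-1}L-I$ all exponents are non-positive and all terms have negative total degree. Hence $L$ is inverted by a geometric series, and we can write uniquely
\begin{equation}
L^{-1}=\sum_{i,j\ge0}D_t^{-i-1}\,G_{ij}\,D_x^{-j-1},\qquad G_{00}=I .
\label{G}
\end{equation}
Each $G_{ij}$ is an $n\times n$ matrix, polynomial in $A,B,C$ and their total derivatives. Let $G=(G_{ij})$, and let $r(k,l)$ be the rank of its corner $i\le k$, $j\le l$. We put $r(-1,l)=0$.

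\st{Theorem 1} {\it For any system (\ref{sys}) and any $k\ge 0$,
\begin{equation}
e_k=n-r(k,\infty)+r(k-1,\infty),\qquad r(k,\infty)=r(k,nk).
\label{count}
\end{equation}
The set of $x$-integrals is complete if and only if $G$ has finite rank. In that case}
\begin{equation}
r(k,\infty)=\sum_{i=1}^n\min(m_i,k+1),\qquad \rank G=m_1+\dots+m_n .
\label{orders}
\end{equation}

The proof needs two lemmas. Let $d$ be the differential in which $x$ and $t$ are treated as parameters, and let $\Omega$ be the $K$-span of the differentials of functions from $K$. The operators $D_x,D_t$ act on forms and commute with $d$. The column $\theta=du$ satisfies $L\theta=0$, and the components of $D_t^i\theta$ $(i\ge0)$ and $D_x^j\theta$ $(j\ge1)$ form a basis of $\Omega$. So every form can be written as $P\theta$, where the row $P$ of differential operators is unique modulo left multiples of $L$.

For a series $\sum D_t^i q_i$, where the $q_i$ are series in $D_x$ alone, let $\res$ denote the coefficient $q_{-1}$. It commutes with left multiplication by $D_x$ and by functions, and it vanishes on differential operators. Therefore
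$$
\varphi(P\theta)=\res (PL^{-1})
$$
is a well-defined $K$-linear map from $\Omega$ to rows of series in $D_x$, and
\begin{equation}
\varphi(D_x\alpha)=D_x\circ\varphi(\alpha),\qquad \varphi(D_t^i\theta)=\sum_{j\ge0}G_{ij}D_x^{-j-1}.
\label{phi}
\end{equation}
Let $\Omega_k$ be spanned by the components of $\theta,\dots,D_t^k\theta$. Put $T=\ker\varphi$ and $T_k=T\cap\Omega_k$. By (\ref{phi}),
\begin{equation}
\dim T_k=n(k+1)-r(k,\infty).
\label{dimT}
\end{equation}

\st{Lemma 1} {\it Each $T_k$ is $D_x$-invariant, $T=\bigcup T_k$, and $T$ contains every finite-dimensional $D_x$-invariant subspace of $\Omega$. The space $T$ is $D_t$-invariant, and $r(k,\infty)=r(k,nk)$.}

\pf If $\varphi(\alpha)\ne0$, then $D_x$ raises its order by exactly one. Orders are bounded above on a finite-dimensional subspace, so such a subspace lies in $T$ if it is $D_x$-invariant.

The images of forms from $\Omega_k$ have negative order, whereas $\varphi(D_x^j\theta)=D_x^{j-1}+\dots$. So a form whose image has negative order contains no $D_x^j\theta$ with $j\ge1$. In particular $T=\bigcup T_k$. The function $D_xu_{(i)}=D_t^{i-1}F$ depends only on $x,t,u,\dots,u_{(i)}$ and $u_x$. Hence $D_x\Omega_k$ lies in the span of $\Omega_k$ and $D_x\theta$. Consequently $D_x\alpha\in\Omega_k$ whenever $\alpha\in\Omega_k$ and $\varphi(\alpha)$ has order at most $-2$.

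Let $N_l$, $l\ge-1$, consist of the forms in $\Omega_k$ whose images have order at most $-l-2$. We have just shown that
\begin{equation}
N_{-1}=\Omega_k,\qquad N_{l+1}=\{\alpha\in N_l:\ D_x\alpha\in N_l\}.
\label{N}
\end{equation}
Once two consecutive terms of this sequence coincide, it is constant and equals the $D_x$-invariant space $T_k$. Since $\dim N_l=n(k+1)-r(k,l)$ for $l\ge 0$ and $\dim N_0=nk$, we get $N_{nk}=T_k$, that is, $r(k,\infty)=r(k,nk)$. Finally, $T_k+D_tT_k$ is finite-dimensional and $D_x$-invariant, so it lies in $T$.\eop

The next lemma is a version of a known fact of control theory, the integrability of the space of autonomous one-forms \cite{amp}. We prove it in the form needed here.

\st{Lemma 2} {\it The space $T_k$ is spanned by the differentials of $x$-integrals of order at most $k$, and it contains all of them.}

\pf If $D_x\omega=0$, then the line spanned by $d\omega$ is $D_x$-invariant, and $d\omega\in T$.

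For the converse we check the Frobenius condition. The functions independent of $u_{(i)}$, $i>k$, form a subfield closed under $D_x$. Each step in (\ref{N}) is a linear problem over this subfield, so $T_k$ has a basis with coefficients in it. Let $\Omega'$ be the $D_x$-invariant space spanned by $\Omega_k$ and all $D_x^j\theta$. The map $T_k\to\bigwedge^2(\Omega/T_k)$ induced by $d$ is $K$-linear and commutes with $D_x$. Its image is therefore a finite-dimensional $D_x$-invariant subspace, and by the choice of basis it lies in $\bigwedge^2(\Omega'/T_k)$.

The map $\varphi$ is injective on $\Omega'/T_k$. Replace $D_x$ by a symbol $\xi$ in the first tensor factor and by $\zeta$ in the second. This embeds $\bigwedge^2(\Omega'/T_k)$ into the space of series $\sum c_{ij}\xi^i\zeta^j$ with matrix coefficients and $i,j$ bounded above. On such a series $D_x$ acts by multiplying by $\xi+\zeta$ and adding the derivative of the coefficients. This raises the total degree of any nonzero series by exactly one. So there is no nonzero finite-dimensional invariant subspace, and $dT_k\subset T_k\wedge\Omega$.

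By the Frobenius theorem, with parameters $x,t$, the space $T_k$ has a basis $dy^1,\dots,dy^s$. As $dy^a\in\Omega_k$, the functions $y^a$ depend only on $x,t,u,\dots,u_{(k)}$. As $d(D_xy^a)\in T_k$, we have $D_xy^a=f^a(x,t,y)$. This is a system of ordinary differential equations in $x$ with the parameter $t$. It has $s$ first integrals $\omega^a(x,t,y)$ with $\det(\p\omega/\p y)\neq0$. These are $x$-integrals whose differentials span $T_k$.\eop

\noindent{\it Proof of Theorem 1.} Take the coefficient of $D_t^k\theta$ in a form from $T_k$. This linear map has kernel $T_{k-1}$, and by Lemma 2 its image has dimension $e_k$. Now (\ref{count}) follows from (\ref{dimT}) and Lemma 1. Summation gives $r(k,\infty)=\sum_{s=0}^k(n-e_s)$, which implies the remaining statements.\eop

Thus the number of integrals up to any given order is found by differentiation and linear algebra. The theorem gives no a priori bound for the orders themselves.

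\section*{III. Generalized Laplace invariants and the rank conjecture}
We recall the definition of the chain \cite{zhibsok,gz2}. Put $\nabla=D_x+B$ and $\nabla_k=D_t+A_k$, where $A_0=A$. Then
$$
L=\nabla\nabla_0-H_0,\qquad H_0=D_x(A)+BA-C .
$$
Let $X_{-1}=I$ and $X_0=H_0$. Given $X_k$, one looks for a matrix $A_{k+1}$ such that
\begin{equation}
\nabla_{k+1}\circ X_k=X_k\nabla_0,\quad\mbox{that is,}\quad A_{k+1}X_k=X_kA-D_t(X_k),
\label{Ak}
\end{equation}
and sets
\begin{equation}
H_{k+1}=H_k+[\nabla,\nabla_{k+1}],\qquad X_{k+1}=H_{k+1}X_k .
\label{Hk}
\end{equation}
Let $V_k\subset K^n$ be the column space of $X_k$, and write $\nabla(X)=D_x(X)+BX$. Two standard conditions govern this step:
\begin{itemize}
\item[$({\rm E}_k)$] equation (\ref{Ak}) has a solution, so that $X_{k+1}$ exists;
\item[$({\rm U}_k)$] $\nabla V_k\subset V_k$.
\end{itemize}
The second is the uniqueness condition. Indeed, $A_{k+1}$ is defined up to a matrix $M$ with $MX_k=0$, and adding $M$ changes $X_{k+1}$ by $-M\nabla(X_k)$. We denote by $W_k$ the smallest $\nabla$-invariant subspace containing $V_k$. It is spanned by the columns of $X_k,\nabla(X_k),\dots,\nabla^{n-1}(X_k)$.

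\st{Theorem 2} {\it Suppose that $X_0,\dots,X_k$ exist and that $({\rm U}_i)$ holds for $i<k$; for $k=0$ this is no restriction. Then
\begin{equation}
e_{k+1}=n-\dim W_k .
\label{true}
\end{equation}
Hence $e_{k+1}\le n-\rho_k$, and the conjectured equality (\ref{conj}) holds if and only if $({\rm U}_k)$ does. Moreover, $\rho_k=r(k+1,k+1)-r(k,k)$, and}
\begin{equation}
\begin{array}{l}
({\rm U}_k)\iff r(k+1,k+2)=r(k+1,k+1),\\[1mm]
({\rm E}_k)\iff r(k+2,k+1)=r(k+1,k+1).
\end{array}
\label{EU}
\end{equation}

\pf Put $A_{k+1}=0$, whether or not this solves (\ref{Ak}), and define $H_{k+1}$ by (\ref{Hk}). Let $\theta_0=\theta$, $\theta_{i+1}=\nabla_i\theta_i$ and $\Phi_i=\varphi(\theta_i)$. Each $\Phi_i$ is a series in $D_x$ with $n\times n$ coefficients. We denote by $\col\Phi_i$ the span of the columns of all these coefficients. The operator $Z_i=\nabla_{i+1}\circ H_i-H_i\nabla_i$ is multiplication by a matrix, and (\ref{Ak}) gives
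\begin{equation}
Z_iX_{i-1}=0\quad(i<k),\qquad Z_kX_{k-1}=D_t(X_k)-X_kA .
\label{Z}
\end{equation}
We claim that for $0\le i\le k$
\begin{equation}
\nabla\theta_{i+1}\equiv H_i\theta_i\pmod T,\qquad \Phi_i=X_{i-1}D_x^{-i-1}+\dots,\qquad \col\Phi_i=V_{i-1}.
\label{ind}
\end{equation}
For $i=0$ this follows from $L\theta=0$ and $G_{00}=I$. Assume (\ref{ind}) for some $i\le k$. Then $\nabla\circ\Phi_{i+1}=H_i\Phi_i$, so
$$
\Phi_{i+1}=\sum_{j\ge i+1}Y_jD_x^{-j-1},\qquad Y_{i+1}=X_i,
$$
and the columns of every $Y_{j+1}+\nabla(Y_j)$ lie in $H_iV_{i-1}=V_i$. By induction on $j$, the columns of $Y_j$ lie in $W_i$. The same relations show that $\col\Phi_{i+1}$, which contains $V_i$, is $\nabla$-invariant. Thus
\begin{equation}
\col\Phi_{i+1}=W_i,\qquad \rank(Y_{i+1},Y_{i+2})=\rank\big(X_i,\nabla(X_i)\big).
\label{colW}
\end{equation}
Since $T$ is $D_t$-invariant, we may apply $\nabla_{i+1}$ to the congruence in (\ref{ind}). With (\ref{Hk}) this gives
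\begin{equation}
\nabla\theta_{i+2}\equiv\nabla_{i+1}(H_i\theta_i)+(H_{i+1}-H_i)\theta_{i+1}=H_{i+1}\theta_{i+1}+Z_i\theta_i .
\label{next}
\end{equation}
If $i<k$, then $W_i=V_i$, and $Z_i\Phi_i=0$ by (\ref{Z}) and (\ref{ind}). So $Z_i\theta_i\equiv0$, and (\ref{ind}) holds for $i+1$. This proves the claim. For $i=k$, relations (\ref{next}) and (\ref{Z}) give
\begin{equation}
\Phi_{k+2}=\big(D_t(X_k)-X_kA\big)D_x^{-k-2}+\dots
\label{last}
\end{equation}

The column $\theta_i$ equals $D_t^i\theta$ plus a combination of lower $t$-derivatives of $\theta$. Hence we may replace the block rows $0,\dots,k+2$ of $G$ by the coefficients of $\Phi_0,\dots,\Phi_{k+2}$ without changing the ranks of its corners. The new block rows $0,\dots,k+1$ form an upper triangular array with the diagonal $I,X_0,\dots,X_k$.

By (\ref{ind}), for $i\le k$ a row vector annihilating $X_{i-1}$ annihilates the whole block row $i$. Therefore a combination of the block rows $0,\dots,k$ that vanishes in the block columns $0,\dots,k$ vanishes identically, and
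$$
r(k,l)=s:=n+\rho_0+\dots+\rho_{k-1}\qquad\mbox{for all } l\ge k.
$$
The block rows $k+1$ and $k+2$ vanish in the block columns $0,\dots,k$, so their rank simply adds to $s$. From (\ref{colW}) and (\ref{last}) we obtain
$$
\begin{array}{ll}
r(k+1,k+1)=s+\rho_k,\quad& r(k+1,k+2)=s+\rank\big(X_k,\nabla(X_k)\big),\\[2mm]
r(k+1,\infty)=s+\dim W_k,\quad& r(k+2,k+1)=s+\rank\left(\begin{array}{c}X_k\\ D_t(X_k)-X_kA\end{array}\right).
\end{array}
$$
These formulas give the expression for $\rho_k$ and the equivalences (\ref{EU}). Together with Theorem 1 they give (\ref{true}).\eop

The proof identifies $X_k$ with the Schur complement of the corner $i,j\le k$ in the corner $i,j\le k+1$ of $G$. In particular, under the hypotheses of the theorem $X_k$ does not depend on the choice of $A_1,\dots,A_k$.

It also follows that every system of the Liouville type in the sense of \cite{zhibsok} is Darboux integrable, with exactly the orders predicted in \cite{demlee}. For instance, for two of the reduced models in \cite{demlee} it was found that $\det H_0\ne0$ and $H_1=0$. By Theorem 2 this alone implies that they have three independent second order integrals and none of the first order.

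\medskip
In general the conjecture is false, already within the class (\ref{three}). The Lagrangian ${\cal L}=u_xu_t+v_xw_t+vw/u$ gives the system
\begin{equation}
u_{tx}=-\frac{vw}{2u^2},\qquad v_{tx}=\frac vu,\qquad w_{tx}=\frac wu .
\label{ex1}
\end{equation}
Here $\nabla=D_x$, and $H_0$ is the Jacobian matrix of the right hand side. It has rank two, and $V_0$ is the annihilator of the row $(2u,w,v)$. This row is not proportional to its $x$-derivative, so $W_0=K^3$. The conjecture predicts one first order integral, but by (\ref{true}) there is none. The same is true of $t$-integrals, since (\ref{ex1}) is symmetric in $x$ and $t$.

Assuming Darboux integrability does not help. The Lagrangian ${\cal L}=p_xu_t+q_xv_t+s_xw_t+uw+vw^2$ gives
\begin{equation}
u_{tx}=v_{tx}=w_{tx}=0,\qquad p_{tx}=w,\quad q_{tx}=w^2,\quad s_{tx}=u+2vw .
\label{ex2}
\end{equation}
This system is symmetric in $x$ and $t$ and has the complete set of $x$-integrals
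$$
u_t,\quad v_t,\quad w_t,\quad p_{tt}-xw_t,\quad q_{tt}-2w_tp_t,\quad D_t\Big(\frac{s_{tt}-xu_t-2v_tp_t}{w_t}\Big)-2xv_t .
$$
The space $V_0$ is spanned by the vectors $(0,0,1)$ and $(1,2w,0)$ in the components $p,q,s$. Hence $\rho_0=2$ and $\dim W_0=3$. There are three first order integrals in each direction instead of the predicted four.

\section*{IV. Lagrangian systems}
We call (\ref{sys}) Lagrangian if $g\,(u_{tx}-F)$ is an Euler--Lagrange expression for some non-degenerate symmetric matrix $g(x,t,u)$. For a chiral-type model $g$ is proportional to the symmetric part of the metric tensor. The linearization of an Euler--Lagrange expression is formally self-adjoint \cite{olver}. Restricting it to the system, we get $(gL)^\dagger=gL$.

\st{Lemma 3} {\it If $(gL)^\dagger=gL$, then $\bar r(l,k)=r(k,l)$ for all $k,l$.}

\pf The matrix $\bar G$ is defined by $L^{-1}=\sum D_x^{-j-1}\bar G_{ji}D_t^{-i-1}$. On the other hand, $L^\dagger=gLg^{-1}$, so by (\ref{G})
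$$
L^{-1}=g^{-1}(L^{-1})^\dagger g=\sum_{i,j\ge0}(-1)^{i+j}g^{-1}D_x^{-j-1}\,G_{ij}^{\top}\,D_t^{-i-1}g .
$$
Move $g^{-1}$ to the right of $D_x^{-j-1}$ and $g$ to the left of $D_t^{-i-1}$. This shows that $\bar G$ is obtained from $G^\top$ by multiplying by a lower block triangular matrix on the left and an upper block triangular matrix on the right. Both have invertible diagonal blocks, so the ranks of the corners are preserved.\eop

The same argument shows that $r(k,l)$ is unchanged when $L$ is conjugated by an invertible matrix.

\st{Theorem 3} {\it Let the system (\ref{sys}) be Lagrangian.

{\rm(a)} Suppose that $X_0,\dots,X_k$ and $\bar X_0,\dots,\bar X_k$ exist. The conjectured numbers of $x$- and $t$-integrals of orders $1,\dots,k+1$ are all correct if and only if $X_{k+1}$ and $\bar X_{k+1}$ exist. In that case $e_{i+1}=\bar e_{i+1}=n-\rho_i$ for $i\le k$. In particular, the conjecture is true whenever both chains can be continued indefinitely.

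{\rm(b)} If the set of $x$-integrals is complete, then so is the set of $t$-integrals, and}
\begin{equation}
m_1+\dots+m_n=\bar m_1+\dots+\bar m_n .
\label{sum}
\end{equation}

\pf (a) Let $i\le k$, and suppose that $({\rm U}_j)$ and $(\bar{\rm U}_j)$ hold for $j<i$. Then Theorem 2 applies to both chains at step $i$, and Lemma 3 gives
\begin{equation}
\rho_i=\bar\rho_i,\qquad({\rm E}_i)\iff(\bar{\rm U}_i),\qquad(\bar{\rm E}_i)\iff({\rm U}_i).
\label{dual}
\end{equation}
If $X_{k+1}$ and $\bar X_{k+1}$ exist, then $({\rm E}_i)$ and $(\bar{\rm E}_i)$ hold for all $i\le k$. By (\ref{dual}) and induction so do $({\rm U}_i)$ and $(\bar{\rm U}_i)$, and the counts are correct by Theorem 2. Conversely, if the counts are correct, then Theorem 2 gives $({\rm U}_i)$ and $(\bar{\rm U}_i)$ successively for $i=0,\dots,k$. Then (\ref{dual}) gives $({\rm E}_k)$ and $(\bar{\rm E}_k)$.

(b) By Lemma 3, $\rank G=\rank\bar G$. It remains to apply Theorem 1 in both directions.\eop

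Part (b) does not require either chain to exist. In part (a) the Lagrangian assumption cannot be dropped. For the system $u_{tx}=\sin u$, $v_{tx}=\cos u$ we have $A=B=0$, and each $X_k$ has zero second column. So (\ref{Ak}) is always solvable, and both chains can be continued indefinitely. Yet $\rho_0=1$ and $W_0=K^2$, so there are no first order integrals.

\section*{V. Non-Abelian Toda systems}
The systems in this section and the next share one structure. Let $\cV=\bigoplus\cV_s$ be a finite-dimensional $\mathbb Z$-graded space over $K$. Let $\langle\,,\rangle$ be a non-degenerate symmetric form on it with $\cV_s\perp\cV_{s'}$ for $s+s'\ne0$. Suppose that two commuting covariant derivatives preserve this form and decompose as
\begin{equation}
\cD_t=\nabla_t+\Lambda_+,\qquad \cD_x=\nabla_x+\Lambda_- ,
\label{conn}
\end{equation}
where $\nabla_t,\nabla_x$ preserve the grading and $\Lambda_\pm$ are linear maps of degree $\pm1$. Commutativity means that
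\begin{equation}
[\nabla_x,\Lambda_+]=0,\qquad[\nabla_t,\Lambda_-]=0,\qquad[\nabla_x,\nabla_t]=[\Lambda_+,\Lambda_-].
\label{flat}
\end{equation}
On $\cV_0$ consider the operator
\begin{equation}
L=\nabla_x\nabla_t-\Lambda_+\Lambda_-=\nabla_t\nabla_x-\Lambda_-\Lambda_+ .
\label{Lgr}
\end{equation}
The operators $\nabla_x,\nabla_t,\Lambda_\pm$ are skew-adjoint with respect to the form, so the two expressions in (\ref{Lgr}) are adjoint to each other. Thus $(gL)^\dagger=gL$, where $g$ is the Gram matrix of $\cV_0$. Introduce the spaces
$$
O^t_k=\sum_{i\le k}\cD_t^i\cV_0\subset\cV_{\ge0},\qquad O^x_l=\sum_{j\le l}\cD_x^j\cV_0\subset\cV_{\le0}.
$$

\st{Lemma 4} {\it For the operator (\ref{Lgr}), $r(k,l)$ is the rank of the pairing between $O^t_k$ and $O^x_l$. If $O^t_k=\cV_{\ge0}$ and $O^x_l=\cV_{\le0}$ for large $k,l$, then for all $k,l$}
\begin{equation}
r(k,\infty)=\dim O^t_k,\qquad\bar r(l,\infty)=\dim O^x_l .
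\label{osc}
\end{equation}

\pf Let $\iota$ be the inclusion of $\cV_0$ and $\pi$ the projection onto it. Denote by $R_s$ the component of $R=\cD_t^{-1}\cD_x^{-1}\iota$ with values in $\cV_s$. Take the component of degree $0$ in $\cD_tR=\cD_x^{-1}\iota$ and the component of degree $-1$ in $\cD_xR=\cD_t^{-1}\iota$. Since the operators (\ref{conn}) are block triangular, we get
$$
\nabla_tR_0+\Lambda_+R_{-1}=\nabla_x^{-1},\qquad\nabla_xR_{-1}+\Lambda_-R_0=0 .
$$
Applying $\nabla_x$ to the first relation and using the second gives $LR_0=I$. Hence $L^{-1}=\pi\cD_t^{-1}\cD_x^{-1}\iota$.

Write $\pi\cD_t^{-1}=\sum D_t^{-i-1}P_i$ and $\cD_x^{-1}\iota=\sum Q_jD_x^{-j-1}$, so that $G_{ij}=P_iQ_j$. Here $Q_0=\iota$ and $Q_{j+1}=-\cD_x(Q_j)$. Similarly $P_0=\pi$, and the rows of $P_{i+1}$ are the covariant $t$-derivatives of the rows of $P_i$, regarded as linear functionals. So the columns of $Q_0,\dots,Q_l$ span $O^x_l$, and the rows of $P_0,\dots,P_k$ span $\langle O^t_k,\cdot\,\rangle$. This proves the first statement. The second follows from Lemma 3, because $\cV_{\ge0}$ and $\cV_{\le0}$ are paired non-degenerately.\eop

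Now let $\fg=\bigoplus\fg_s$ be a $\mathbb Z$-graded complex semisimple Lie algebra, and let $c_\pm\in\fg_{\pm1}$. The Toda system \cite{lezsav} for a field $\gamma$ with values in the Lie group of $\fg_0$ is
\begin{equation}
(\gamma^{-1}\gamma_x)_t=[c_-,\gamma^{-1}c_+\gamma].
\label{toda}
\end{equation}
In local coordinates it has the form (\ref{sys}) with $n=\dim\fg_0$. Take $\cV=K\otimes\fg$ with the Killing form, and put
$$
\nabla_t=D_t,\quad\nabla_x=D_x+\ad(\gamma^{-1}\gamma_x),\quad\Lambda_+=\ad(\gamma^{-1}c_+\gamma),\quad\Lambda_-=\ad c_- .
$$
Relations (\ref{flat}) hold by virtue of (\ref{toda}). In terms of $\xi=\gamma^{-1}\delta\gamma$ the linearized system is $D_t\nabla_x\xi=\Lambda_-\Lambda_+\xi$, so its operator is (\ref{Lgr}). Passing from coordinates to this frame only conjugates $L$ and the Laplace invariants by a matrix.

\st{Theorem 4} {\it Suppose that $[c_\pm,\fg_{\pm s}]=\fg_{\pm(s+1)}$ for all $s\ge0$. Then both chains of invariants of (\ref{toda}) exist and are unique, and on $\fg_0$
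\begin{equation}
X_k=\big(\ad\gamma^{-1}c_+\gamma\big)^{k+1}\big(\ad c_-\big)^{k+1},\qquad\rho_k=\dim\fg_{k+1}.
\label{Xtoda}
\end{equation}
In each direction there are $\dim\fg_k-\dim\fg_{k+1}$ new integrals of order $k+1$.}

\pf By assumption $\Lambda_\pm^{k+1}$ maps $\cV_0$ onto $\cV_{\pm(k+1)}$. Taking adjoints, we see that $\Lambda_+^{k+1}$ is injective on $\cV_{-k-1}$. We show by induction that
$$
H_k\Lambda_+^k=\Lambda_+^{k+1}\Lambda_-\ \mbox{ on }\cV_{-k},\qquad X_k=\Lambda_+^{k+1}\Lambda_-^{k+1}\ \mbox{ on }\cV_0 .
$$
For $k=0$ this is (\ref{Lgr}), with $\nabla=\nabla_x$ and $\nabla_0=\nabla_t$. Assume it for $k$. By injectivity we can choose $A_{k+1}$ so that $\nabla_{k+1}\Lambda_+^{k+1}=\Lambda_+^{k+1}\nabla_t$ on $\cV_{-k-1}$. Since $\nabla_t$ commutes with $\Lambda_-$, this solves (\ref{Ak}). By (\ref{Hk}) and (\ref{flat}), on $\cV_{-k-1}$ we have
$$
H_{k+1}\Lambda_+^{k+1}=\Lambda_+^{k+1}\Lambda_-\Lambda_++\Lambda_+^{k+1}[\nabla_x,\nabla_t]=\Lambda_+^{k+2}\Lambda_- ,
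$$
and the formula for $X_{k+1}$ follows. The space $V_k=\Lambda_+^{k+1}\cV_{-k-1}$ has dimension $\dim\fg_{k+1}$, and it is $\nabla_x$-invariant by (\ref{flat}). So $({\rm U}_k)$ holds for all $k$, and Theorem 2 applies. The other chain is obtained by interchanging $x,t$ and reversing the grading.\eop

The hypothesis holds whenever $c_+$, $c_-$ and twice the grading element form an $\mathfrak{sl}_2$-triple. The numbers of integrals then agree with the known numbers of generators of the $W$-algebra \cite{feher}. For the principal grading, (\ref{toda}) is the open Toda chain, and $\dim\fg_k-\dim\fg_{k+1}$ is the multiplicity of $k$ as an exponent of $\fg$ \cite{kostant}. So (\ref{Xtoda}) gives a uniform proof of Sokolov's hypothesis that the ranks drop at the exponents, which was checked type by type in \cite{gz1,gz2}. (The invariant $X_k$ is numbered $k+1$ there.)

For degenerate $c_\pm$ the conjecture can fail even for Toda systems. Let $\fg=\mathfrak{so}_5$, with $\fg_0=\mathbb C\oplus\mathfrak{so}_3$ and $\fg_{\pm1}=\mathbb C^3$. Take $c_+$ non-isotropic and $c_-\ne0$ isotropic in $\mathbb C^3$. Then $[c_+,\fg_0]=\fg_1$, so the spaces $O^t_k$ have dimensions $4,7,7,\dots$. The space $[c_-,\fg_0]$ is the plane orthogonal to $c_-$. It is not preserved by the generic element $\gamma^{-1}\gamma_x$ of $\fg_0$, so the spaces $O^x_l$ have dimensions $4,6,7,7,\dots$. By (\ref{osc}) and (\ref{orders}), the $x$-integrals have orders $1,2,2,2$ and the $t$-integrals have orders $1,1,2,3$. The two lists differ, but both sum to $7$, in accordance with (\ref{sum}).

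\section*{VI. Lagrangian systems with prescribed orders of integrals}
It remains to show that (\ref{sum}) is the only restriction on the orders. For $n=1$ the construction below is a case of the classical relation between exactly solvable Moutard equations and self-adjoint ordinary differential equations of odd order \cite{darboux}.

\st{Theorem 5} {\it Positive integers $m_1,\dots,m_n$ and $\bar m_1,\dots,\bar m_n$ are the orders of the $x$- and $t$-integrals of a Darboux integrable Lagrangian system (\ref{sys}) if and only if their sums are equal. The system can be taken linear, with coefficients rational in $x$ and $t$.}

\pf Necessity is Theorem 3(b). Let both sums equal $\sigma$. On the space $\Pi_m$ of polynomials in $z$ of degree at most $2m-2$ consider the form
$$
\langle p,q\rangle=\sum_{a=0}^{2m-2}(-1)^{m-1+a}\,p^{(a)}(z)\,q^{(2m-2-a)}(z).
$$
Its derivative in $z$ vanishes. It is symmetric and non-degenerate, of signature $(m,m-1)$. Let $\Pi_m^s(t)$ be the subspace of polynomials divisible by $(z-t)^s$. Evaluating the form at $z=t$ shows that $\Pi^m_m(t)$ is isotropic, of dimension $m-1$, with orthogonal complement $\Pi_m^{m-1}(t)$. Differentiation in $t$ maps $\Pi_m^m(t)$ into $\Pi_m^{m-1}(t)$. The space $\Pi_m^{m-1}(t)$ and its first $k$ derivatives span a space of dimension $\min(m+k,2m-1)$.

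The orthogonal sums $\Pi=\bigoplus\Pi_{m_i}$ and $\bar\Pi=\bigoplus\Pi_{\bar m_i}$ both have signature $(\sigma,\sigma-n)$. They contain the isotropic subspaces
$$
\cV_{-1}=\bigoplus_i\Pi^{m_i}_{m_i}(t),\qquad\cV_1=\bigoplus_i\Pi^{\bar m_i}_{\bar m_i}(x),
$$
both of dimension $\sigma-n$. By Witt's theorem we can identify $\bar\Pi$ with $\Pi$ isometrically so that these subspaces are paired non-degenerately at $x=t=0$. They are then so paired at a generic point. Put $\cV=K\otimes\Pi$ and $\cV_0=(\cV_{-1}+\cV_1)^\perp$. Then $\cV=\cV_{-1}\oplus\cV_0\oplus\cV_1$ and $\dim\cV_0=n$.

The spaces $\cV_1$ and $\cV_1^\perp=\cV_0+\cV_1$ do not depend on $t$, and $D_t\cV_{-1}\subset\cV_{-1}^\perp=\cV_{-1}+\cV_0$. The same holds with $x,t$ interchanged and the grading reversed. Hence $\cD_t=D_t$ and $\cD_x=D_x$ have the form (\ref{conn}). Write the operator (\ref{Lgr}) in a basis of $\cV_0$ rational in $x,t$. The system $Lu=0$ is its own linearization. Since $gL$ is self-adjoint, it is the Euler--Lagrange system of $\frac12u^\top gLu$.

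As $D_t\cV_{-1}\subset\cV_{-1}+\cV_0$, the direct sum $O^t_k\oplus\cV_{-1}$ is spanned by $\cV_{-1}^\perp$ and its first $k$ derivatives in $t$. Therefore
$$
\dim O^t_k=\sum_i\min(m_i+k,2m_i-1)-\sum_i(m_i-1)=\sum_i\min(m_i,k+1),
$$
and in the same way $\dim O^x_l=\sum_i\min(\bar m_i,l+1)$. For large $k,l$ both dimensions equal $\sigma=\dim\cV_{\ge0}=\dim\cV_{\le0}$, so (\ref{osc}) applies. By Theorem 1 both sets of integrals are complete and have the prescribed orders.\eop

Whenever the two lists of orders differ, Theorem 3(a) shows that at least one Laplace chain of the system cannot be continued indefinitely. So for every $n\ge2$ there are Darboux integrable Lagrangian systems that are not of the Liouville type in the sense of \cite{zhibsok}. Formula (\ref{count}) counts their integrals as well.

\end{document}
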